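# A short proof of the bandwidth theorem for robust Hamilton frameworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang and Sanhueza-Matamala proved that robust Hamilton frameworks contain powers of Hamilton cycles, as well as all suitably coloured spanning graphs of bounded degree and small linear bandwidth. We give one short proof of both theorems, in all their cases. It uses the regularity lemma once, together with the inequalities of Chebyshev and Chernoff. It does not use the blow-up lemma.

## 1. Introduction

### The theorem

The following definitions are from [11]. Let $k\ge2$, $r\in\{1,k\}$ and $N=rn$. Let $G$ be a graph whose vertex set is divided into $r$ *parts* of size $n$. If $r=k$, the parts are independent sets. A subgraph $G'\subseteq G$ is a *$\mu$-approximation* if

- it keeps the same number of vertices, at least $(1-\mu)n$, from each part, and
- each of its vertices has lost at most $\mu n$ neighbours in each part.

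A *closed tight walk* of length $h$ in a family of $k$-sets is a cyclic sequence of $h$ vertices in which any $k$ consecutive terms form a member of the family. Two $k$-cliques of a graph lie in the same *tight component* if they are joined by a sequence of $k$-cliques in which consecutive cliques share $k-1$ vertices. (In [11] tight components are defined by closed tight walks, which clearly provide such sequences.)

Let $\mathcal H$ be a family of $k$-cliques of $G$, and write $\mathcal H[G']$ for the members that are cliques of $G'$. The pair $(G,\mathcal H)$ is a *$\mu$-robust Hamilton framework* if the following hold.

- **(F1)** For every $\mu$-approximation $G'$, the family $\mathcal H[G']$ lies in one tight component of $G'$. It also has a perfect fractional matching, that is, non-negative weights summing to $1$ at every vertex of $G'$.
- **(F2)** For every vertex $v$ there are at least $\mu n^k$ cliques $e\in\mathcal H$ such that $v\notin e$ and $e-u+v\in\mathcal H$ for some $u\in e$.

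The framework is *aperiodic* if every $\mathcal H[G']$ in (F1) has a closed tight walk of length coprime to $k$. It is *zero-free* if every such $\mathcal H[G']$ contains all $k$-subsets of some $(k+1)$-set.

Cut $[N]=\{1,\dots,N\}$ into consecutive *blocks* of length $\lceil\beta N\rceil$, the last possibly shorter. A colouring $[N]\to\{0,1,\dots,k\}$ is *$(z,\beta)$-zero-free* if at most one of any $z$ consecutive blocks uses colour $0$. We allow the last block to be exempt from this condition.

**Theorem 1** (Lang and Sanhueza-Matamala [11, Theorems 3.4 and 3.5]). *For all $k\ge2$, $\Delta\ge 1$ and $\mu>0$ there are $\beta>0$, $z\le1/\beta$ and $n_0$ such that the following holds. Let $(G,\mathcal H)$ be a $\mu$-robust Hamilton framework with $r$ parts of size $n\ge n_0$. Then $G$ contains a copy of $H$ in each of the four cases below.*

**(a)** *$r=1$, the framework is aperiodic, and $H$ is the $(k-1)$st power of the cycle $1,2,\dots,N$.*

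*In the other cases, $H$ is a graph on $[N]$ with maximum degree at most $\Delta$, with $|x-y|\le\beta N$ for every edge $xy$, and with a proper colouring $\chi$.*

**(b)** *$r=k$, and $\chi\colon[N]\to[k]$ uses every colour $n$ times.*

**(c)** *$r=1$, the framework is aperiodic, and $\chi\colon[N]\to[k]$.*

**(d)** *$r=1$, the framework is zero-free, and $\chi$ is $(z,\beta)$-zero-free.*

### Previous work

Theorem 1 contains the bandwidth theorem of Böttcher, Schacht and Taraz [4], and its analogues under Ore-type, Pósa-type and several other conditions [11]. For $k=2$, cases (a) and (c) are essentially the robust expander theorems of Kühn, Osthus and Treglown [10] and of Knox and Treglown [7]. The former has regularity-free proofs by Lo and Patel [13] and by DeBiasio [6]. Maesaka [14] embeds tripartite graphs under related hypotheses.

To my knowledge, the only previous proof of Theorem 1 is the original one [11, Sections 6–10 and Appendices C–D]. It first proves a strengthening of (a) using the regularity and blow-up lemmas. For (b)–(d) it applies that result to the reduced graph of another regular partition and allocates $H$ by a Markov chain. It finishes with the blow-up lemma [8] in a version with buffers and image restrictions [1].

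The later hypergraph bandwidth theorem of the same authors [12] avoids both lemmas, but it does not give Theorem 1. It uses a different notion of robustness, and it embeds blow-ups of powers of cycles with clusters of size at most $(\log\log n)^c$, so it does not reach linear bandwidth. That paper remarks that no absorption proof of the bandwidth theorem was known.

### What is new

The contribution here is the proof. It treats all four cases together and uses no lemma of [11].

| Task | In [11] | Here |
|---|---|---|
| Exceptional vertices | Random refinement, a distributed matching, a bounded-degree spanning structure in the reduced graph, super-regularity | A double count |
| Allocating $H$ | Concentration for Markov chains, an imbalance-correcting cycle | Independent choices and Chebyshev's inequality |
| Exact cluster sizes | Integer flows, then shifting host vertices using image restrictions | Reassigning single vertices of $H$ |
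| Embedding $H$ | The blow-up lemma, twice | A greedy embedding and one round of swaps |

The main point is that no sparse spanning structure in the reduced graph is needed. We cut $H$ into small pieces and spread them over *all* cliques of the tight component, according to a fractional matching. Then (F2) provides, for every vertex of $G$, linearly many vertices of $H$ that could be moved onto it. This is enough to absorb the vertices left over by a greedy embedding. In particular, we obtain an absorption proof of the bandwidth theorem. As in [11], the constants are of tower type.

Several ideas are borrowed. Distributing small pieces at random is due to Csaba [5]. The swap comes from work on randomly perturbed graphs [2, 3]. Greedy embedding with candidate sets is classical; see [9]. Using (F2) for exceptional vertices and (F1) for uneven cluster sizes follows [11].

## 2. Constants and regularity

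We may assume $\Delta\ge2k$, so the degree bound also holds in case (a). Choose constants from right to left, each sufficiently small in terms of those already chosen:
$$1/n\ll\beta\ll1/z\ll\xi\ll1/M\ll\varepsilon\ll\gamma\ll d\ll\mu,\,1/k,\,1/\Delta .$$

We use the degree form of Szemerédi's regularity lemma as follows.

**Lemma 2.** *There are $t\le M$ disjoint sets $V'_1,\dots,V'_t$ of equal size $m$, with $t/r$ of them inside each part, and a subgraph $G'\subseteq G$ on their union, such that:*

- *the set $V_0$ of remaining vertices has size at most $\varepsilon^2N$;*
- *every vertex of $G'$ has lost at most $4dN$ neighbours, and each $V'_i$ is independent in $G'$;*
- *if $G'$ has an edge between $V'_i$ and $V'_j$, then $e_G(X,Y)\ge2d|X||Y|$ for all $X\subseteq V'_i$ and $Y\subseteq V'_j$ of size at least $\varepsilon^2m$.*

To obtain this from the usual statement [9, Theorem 1.10], apply the latter with regularity parameter $\varepsilon^6$ and density $3d$, getting clusters of size $m_0$. Cut their intersections with the parts into sets of size $m=\lceil\varepsilon^3m_0\rceil$. Discard the remainders, and then discard surplus sets to equalise the parts. Each part loses at most $2\varepsilon^3N$ vertices in total.

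Note that $N/2\le tm\le N$ and that $G'$ is a $\mu$-approximation.

Let $R$ be the graph on $[t]$ in which $ij$ is an edge if $G'$ has an edge between $V'_i$ and $V'_j$. The map $\pi$ sending $V'_i$ to $i$ is a homomorphism $G'\to R$. We say that $i$ lies in the part containing $V'_i$.

## 3. The host graph

An *ordered clique* is a list $\sigma=(\sigma(1),\dots,\sigma(k))$ of the vertices of a $k$-clique of $R$. Positions are read modulo $k$, and the *rotation* of $\sigma$ by $h$ is $c\mapsto\sigma(c-h)$. Two ordered cliques are *adjacent* if they differ in exactly one position. If $\sigma$ and $\tau$ are equal or adjacent, then
$$\sigma(c)\tau(c')\in E(R)\quad\text{for all distinct }c,c'\in[k],\tag{1}$$
because they agree in at least one of these two positions.

We choose an ordered clique $\omega$ as follows.

- If $r=k$, take $\pi(e)$ for any $e\in\mathcal H[G']$, and order it so that $\omega(c)$ lies in part $c$.
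- If $r=1$, take a closed tight walk $v_1\dots v_h$ in $\mathcal H[G']$ with $h$ coprime to $k$, and put $\omega=(\pi(v_1),\dots,\pi(v_k))$. In case (d), take the walk that goes once around the $(k+1)$-set given by zero-freeness. Then $i_0:=\pi(v_{k+1})$ is adjacent to every $\omega(c)$.

Let $\Omega$ be the connected component of $\omega$ in the graph of ordered cliques. Let $T$ be the family of $k$-cliques of $R$ that have an ordering in $\Omega$.

**Lemma 3.**

1. *$T$ contains every $k$-clique of $R$ sharing $k-1$ vertices with a member of $T$. It also contains $\pi(e)$ for every $e\in\mathcal H[G']$.*
2. *If $r=k$, then $\sigma(c)$ lies in part $c$ for all $\sigma\in\Omega$ and $c\in[k]$.*
3. *If $r=1$, then $\Omega$ is closed under all rotations.*

*Proof.* The first assertion of 1 follows from the definition of adjacency, and the second then follows from (F1). The property in 2 holds for $\omega$ and is preserved by adjacency, since $R$ is $k$-partite.

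For 3, extend the walk periodically. Define $\sigma_j$ by $\sigma_j(l)=\pi(v_l)$ for $j\le l<j+k$. Consecutive $\sigma_j$ are equal or adjacent, $\sigma_1=\omega$, and $\sigma_{1+h}$ is the rotation of $\omega$ by $h$. Rotation preserves adjacency, so rotation by $h$ maps $\Omega$ to itself. As $h$ is coprime to $k$, it generates all rotations. ∎

A *flag at $i$* is a pair $(K,i)$ with $i\in K\in T$. There are at most $t^{k-1}$ flags at each $i$. A vertex $v$ of $G$ *sees* $j$ if it has at least $dm$ neighbours in $V'_j$ in the graph $G$. It *fits* the flag $(K,i)$ if it sees every $j\in K-i$. Put $w_0=\lceil dm/t^{k-1}\rceil$.

**Lemma 4.** *There are a partition $V(G)=V_1\cup\dots\cup V_t$ refining the parts, with $V'_i\subseteq V_i$ and $|V_i|\le2m$, and weights $w\colon T\to\mathbb R$, such that:*

- **(G1)** *every $v\in V_i$ fits at least $dt^{k-1}$ flags at $i$;*
- **(G2)** *if $ij\in E(R)$, $Y\subseteq V_j$ and $|Y|\ge\varepsilon m$, then all but at most $\varepsilon m$ vertices of $V_i$ have at least $d|Y|$ neighbours in $Y$;*
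- **(G3)** *$w(K)\ge w_0$ for all $K\in T$, and $\sum_{K\ni i}w(K)=|V_i|$ for all $i$.*

*Proof.* Fix a vertex $v$. By (F2) there are at least $\mu n^k$ pairs $(e,u)$ with $u\in e\in\mathcal H$ such that $v$ is adjacent in $G$ to all of $e-u$. Discard a pair if

- $e$ contains an edge outside $G'$ (there are at most $3dN^2$ such edges);
- $e-u$ meets a set $V'_j$ such that $v$ does not see $j$ (at most $dN$ neighbours of $v$ lie in such sets); or
- $v\in V(G')$ and $e-u$ contains one of the at most $4dN$ neighbours that $v$ has lost.

This discards at most $8kdN^k\le\mu n^k/2$ pairs. By Lemma 3, each remaining pair gives a flag $(\pi(e),\pi(u))$, and $v$ fits this flag. We obtain at least $\mu n^k/(2m^k)\ge2dt^k$ different flags.

Suppose $v\in V'_i$. For each of these flags $(K,j)$, the third rule ensures that $K-j+i$ is a $k$-clique of $R$. So $(K-j+i,i)$ is a flag, and $v$ fits it. Each flag at $i$ arises in this way at most $t$ times, which gives (G1) for $v$.

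Suppose $v\in V_0$. There are at least $dt$ indices $i$ at which $v$ fits at least $dt^{k-1}$ flags, since otherwise it would fit fewer than $2dt^k$ flags in total. Start with $V_i=V'_i$, and add the vertices of $V_0$ one at a time, each to a currently smallest $V_i$ among its indices. This gives (G1), and each set gains at most $1+|V_0|/(dt)\le\varepsilon m/2$ vertices. If $r=k$, a vertex fitting a flag at $i$ has neighbours in all parts other than that of $i$. Hence the partition refines the parts.

For (G2), let $Y'=Y\cap V'_j$, so that $|Y'|\ge|Y|/2\ge\varepsilon^2m$. By Lemma 2, all but at most $\varepsilon^2m$ vertices of $V'_i$ have at least $2d|Y'|\ge d|Y|$ neighbours in $Y'$. Also $|V_i\setminus V'_i|\le\varepsilon m/2$.

For (G3), let $n_i=|V_i|-w_0\deg_T(i)$. By (G1) we have $dt^{k-1}\le\deg_T(i)\le t^{k-1}$. Thus $d^2m\le w_0\deg_T(i)\le2dm$, and so
$$(1-2d)m\le n_i\le m .$$
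Let $G''$ be an induced subgraph of $G'$ with $n_i$ vertices in each $V'_i$. If $r=k$, it has exactly $n-w_0|T|$ vertices in every part. As at most $2dN$ vertices of $G'$ were deleted, $G''$ is a $\mu$-approximation. Take a perfect fractional matching of $\mathcal H[G'']$, and let $w(K)$ be $w_0$ plus the total weight of the cliques $e$ with $\pi(e)=K$. Then $\sum_{K\ni i}w(K)=w_0\deg_T(i)+n_i=|V_i|$. ∎

## 4. Allocating $H$

The *star* of a vertex $a$ of $H$ is the set consisting of $a$ and its neighbours.

**Lemma 5.** *There are a homomorphism $f\colon H\to R$, a set $A\subseteq V(H)$, and a partition of $V(H)$ into a set $S$ and sets called pieces, some of which are called early, such that:*

- **(H1)** *$|f^{-1}(i)|=|V_i|$ for all $i$;*
- **(H2)** *$S$ and each piece have at most $\varepsilon m$ vertices, and no edge joins two different pieces;*
- **(H3)** *at most $3\gamma m$ vertices of each $f^{-1}(i)$ lie in early pieces;*
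- **(H4)** *the vertices of $A$ have pairwise distance at least $4$, and the star of each lies in an early piece;*
- **(H5)** *for every $v\in V_i$ there are at least $\gamma^3m$ vertices $a\in A\cap f^{-1}(i)$ such that $v$ sees $f(y)$ for all neighbours $y$ of $a$.*

*Proof.* In case (a), let $\chi(x)\in[k]$ be the residue of $x$ modulo $k$. Set aside for now the *wrapping* edges, which join the last $k-1$ vertices to the first $k-1$. In all cases $\chi$ is then proper, and every edge lies within one block or two consecutive blocks.

**Step 1: Cutting.** Call a block an *anchor* if it is the first or last block, if its index is divisible by $z$, or if it uses colour $0$. There are at most $3/(\beta z)$ anchors. Put $\ell=t^k\ge|\Omega|$.

Let $S$ be the union of the blocks whose index is within $\ell$ of that of an anchor. The pieces are the maximal intervals of $[N]\setminus S$. For every piece $P$,
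$$|S|\le(2\ell+1)\cdot\frac3{\beta z}\cdot2\beta N\le\xi^3N,\qquad |P|\le2z\beta N\le\xi^3N .$$
Wrapping edges lie inside $S$, so (H2) holds.

**Step 2: Connecting.** Suppose each piece $P$ is given some $\sigma_P\in\Omega$. We construct a homomorphism $f$ with $f(x)=\sigma_P(\chi(x))$ for $x\in P$.

Label the blocks of $P$ with $\sigma_P$. Label the $\ell$ blocks before $P$ along a path in $\Omega$ from $\omega$ to $\sigma_P$, repeating terms if necessary. Label the $\ell$ blocks after $P$ along a path back to $\omega$. Label all other blocks with $\omega$.

If $\chi(x)\ne0$ and the block of $x$ has label $\sigma$, put $f(x)=\sigma(\chi(x))$. If $\chi(x)=0$, put $f(x)=i_0$. Edges between non-zero colours are preserved by (1). Edges meeting colour $0$ are preserved because anchors and their neighbouring blocks have label $\omega$.

In case (a) we make one change. After the last piece, we use the rotation of $\omega$ by $N$ in place of $\omega$; it lies in $\Omega$ by Lemma 3. A wrapping edge $xy$ with $x>y$ is then mapped to the pair $\omega(x-N),\omega(y)$. This is an edge of $R$, since $0<y-(x-N)<k$.

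**Step 3: Choosing the $\sigma_P$.** By (G3), $\sum_Kw(K)=N/k$. Independently for each piece $P$, do the following.

- Choose $K\in T$ with probability $kw(K)/N$, and let $\sigma_P\in\Omega$ be a fixed ordering of $K$.
- If $r=1$, replace $\sigma_P$ by a uniformly random rotation of it.
- Independently of these choices, declare $P$ early with probability $\gamma$.

For a flag $(K,i)$, let $X_{K,i}$ consist of the vertices $x$ with $f(x)=i$ in pieces that chose $K$. Let $E_{K,i}$ consist of those in early pieces.

If $r=1$, each vertex outside $S$ lies in $X_{K,i}$ with probability $w(K)/n$. If $r=k$ and $i$ lies in part $c$, the same holds for the vertices of colour $c$ outside $S$, and no other colour contributes. In both cases, $\mathbb E|X_{K,i}|$ and $\mathbb E|E_{K,i}|$ are within $|S|$ of $w(K)$ and $\gamma w(K)$, respectively.

Each of these at most $2t^k$ random variables has variance at most $\sum_P|P|^2\le\xi^3N^2$. By Chebyshev's inequality, each deviates from its mean by more than $\xi N/2$ with probability at most $4\xi$. So we can fix an outcome in which, for all flags,
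$$|X_{K,i}|=w(K)\pm\xi N,\qquad|E_{K,i}|=\gamma w(K)\pm\xi N .$$
Summing over the flags at $i$ gives
$$|f^{-1}(i)|=|V_i|\pm2t^{k-1}\xi N,\tag{2}$$
and shows that at most $2\gamma m+t^{k-1}\xi N$ vertices of $f^{-1}(i)$ lie in early pieces. In what follows we use $w_0\ge dN/(2t^k)$ and $\xi\ll1/M$.

**Step 4: Choosing $A$.** For each flag, greedily choose $A_{K,i}\subseteq E_{K,i}$ of size $\lceil\gamma^2w_0\rceil$, so that no chosen vertex has a neighbour in $S$ and all chosen vertices have pairwise distance at least $4$.

Vertices in different pieces with no neighbour in $S$ automatically have distance at least $4$. So only the $k$ flags with the same clique $K$ can interfere with each other. The number of forbidden vertices in $E_{K,i}$ is therefore at most
$$\Delta|S|+k\lceil\gamma^2w_0\rceil(\Delta+1)^3<\gamma w_0-\xi N\le|E_{K,i}|,$$
and the greedy choice succeeds. Let $A$ be the union of the sets $A_{K,i}$. Then (H4) holds, and $f$ maps all neighbours of a vertex of $A_{K,i}$ into $K-i$.

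**Step 5: Exact sizes.** By Lemma 3, $f$ sends exactly $n$ vertices into each part. So if (H1) fails, there are $i,j$ in the same part with $|f^{-1}(i)|>|V_i|$ and $|f^{-1}(j)|<|V_j|$. Both lie in cliques of $T$, by (G1). By Lemma 3, there are a position $c$ and $\sigma,\sigma'\in\Omega$ with $\sigma(c)=i$ and $\sigma'(c)=j$.

Take a path from $\sigma$ to $\sigma'$ in $\Omega$. For each step $\tau\to\tau'$ that changes position $c$, let $K$ be the clique listed by $\tau$. Remove one vertex $a$ from $A_{K,\tau(c)}$ and from $A$, and reset $f(a)=\tau'(c)$. The neighbours of $a$ are never reassigned, and $\tau'(c)$ is adjacent to all of $K-\tau(c)$, so $f$ remains a homomorphism. The net effect is that $f^{-1}(i)$ shrinks by one, $f^{-1}(j)$ grows by one, and all other sizes are unchanged.

Repeat until (H1) holds. By (2), at most $2t^k\xi N\cdot\ell\le\gamma^2w_0/2$ vertices are reassigned in total. So every $A_{K,i}$ keeps at least $\gamma^2w_0/2$ vertices, and (H3) holds. Finally, (H5) follows from (G1), since $dt^{k-1}\cdot\gamma^2w_0/2\ge d^2\gamma^2m/2\ge\gamma^3m$. ∎

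## 5. Embedding $H$

We now prove Theorem 1. Put $s=\lceil\gamma^{2\Delta+6}m\rceil$. Using (H5), choose $B\subseteq A$ with exactly $2s$ vertices in each $f^{-1}(i)$. We embed $H-B$ greedily and then insert $B$ by swaps.

### The greedy embedding

Reserve a set $W_i\subseteq V_i$ of size $s$ for each $i$. We define an embedding $\phi$ of $H-B$ one vertex at a time. We treat the early pieces one after another, then the other pieces one after another, and finally $S$. Within an early piece, we begin with the stars of its vertices in $A\setminus B$, one star after another.

Each vertex $x\in f^{-1}(i)$ has a *pool* $L(x)\subseteq V_i$.

- If $x\in B$, then $L(x)=V_i$.
- If $x\in S$, then $L(x)=W_i$.
- Otherwise, $L(x)$ consists of the vertices of $V_i\setminus W_i$ that are unused when we begin the piece of $x$. At that time no neighbour of $x$ is embedded, by (H2).

By (H1), at most $|V_i|-2s$ vertices of $V_i$ are ever used. Hence every pool has size at least $s$.

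At any time, let $C(x)$ be the set of vertices in $L(x)$, used or not, that are adjacent to the images of all embedded neighbours of $x$. When it is the turn of $x$, call $u\in C(x)$ *allowed* if $u$ is unused and has at least $d|C(y)|$ neighbours in $C(y)$ for every unembedded neighbour $y$ of $x$, including those in $B$. We choose $\phi(x)$ uniformly at random among the allowed vertices.

This rule maintains
$$|C(y)|\ge d^\Delta|L(y)|\ge d^\Delta s>(\Delta+1)\varepsilon m\tag{3}$$
for every unembedded $y$ whose pool has been defined. When it is the turn of $x$, at most $\varepsilon m$ vertices of its pool are used, by (H2). By (G2), its neighbours exclude at most $\Delta\varepsilon m$ more. So an allowed vertex always exists, and the process always embeds $H-B$.

### There are many swaps

A *request* is a pair $(v,Q)$ such that, for some $i$,

- $v\in V_i$, and
- $Q$ is the common neighbourhood in $V_i$ of a set of at most $\Delta$ vertices of $G$, and $|Q|\ge d^\Delta m$.

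There are at most $(N+1)^{\Delta+1}$ requests. A vertex $a\in A\setminus B$ *serves* $(v,Q)$ if $\phi(a)\in Q$ and $v$ is adjacent to the images of all neighbours of $a$.

**Lemma 6.** *With positive probability, every request is served by at least $2s$ vertices.*

*Proof.* Fix a request $(v,Q)$ with $v\in V_i$. At least $\gamma^3m/2$ of the vertices given by (H5) lie outside $B$. Let $a$ be one of them, and condition on the whole process up to the moment we begin its star. By (H2) and (H4), no vertex of the star has an embedded neighbour at that moment.

Put $D(a)=Q\cap L(a)$. For each neighbour $y$ of $a$, let $D(y)$ be the set of neighbours of $v$ in $L(y)$. The star lies in an early piece, so by (H3) each of its pools misses at most $3\gamma m+s\le4\gamma m$ vertices of the corresponding $V_j$. Since $v$ sees each $f(y)$, all these sets $D(\cdot)$ have size at least $d^\Delta m-4\gamma m\ge\gamma m$.

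Whenever a vertex $x$ of the star is embedded, restrict $D(y)$ to the neighbours of $\phi(x)$, for each unembedded neighbour $y$ of $x$ in the star. This keeps $D(y)\subseteq C(y)$. Call the step *good* if $\phi(x)\in D(x)$ and each such $D(y)$ keeps at least a $d$-fraction of its vertices.

Suppose all earlier steps in the star were good. Then $|D(y)|\ge d^\Delta\gamma m$ for all its unembedded vertices $y$. As before, at most $(\Delta+1)\varepsilon m$ vertices of $D(x)$ are not allowed. By (G2), at most $\Delta\varepsilon m$ others fail to give a good step. So at least
$$d^\Delta\gamma m-(2\Delta+1)\varepsilon m\ge2\gamma^2m$$
of the at most $2m$ allowed choices give a good step.

If all steps in the star are good, then $a$ serves $(v,Q)$. Thus $a$ serves $(v,Q)$ with probability at least $\gamma^{2\Delta+2}$, whatever happened before its star was begun.

The stars are embedded in disjoint time intervals. Hence the number of vertices serving $(v,Q)$ stochastically dominates a binomial variable of mean at least $\gamma^{2\Delta+5}m/2\ge4s$. By Chernoff's inequality, it is below $2s$ with probability at most $e^{-s/2}$. Since $s$ is linear in $N$, a union bound over all requests proves the lemma. ∎

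### Swapping

Fix $\phi$ as in Lemma 6. By (H1), exactly $2s$ vertices of each $V_i$ are unused. Pair them arbitrarily with the $2s$ vertices $b\in B\cap f^{-1}(i)$, and write $v_b$ for the partner of $b$.

Since $L(b)=V_i$, inequality (3) shows that $(v_b,C(b))$ is a request. It is served by at least $2s$ vertices, all in $f^{-1}(i)$. We can therefore choose distinct vertices $a_b\in A\setminus B$, for $b\in B$, such that $a_b$ serves $(v_b,C(b))$.

For all $b\in B$ simultaneously, send
$$b\mapsto\phi(a_b),\qquad a_b\mapsto v_b,$$
and keep $\phi$ elsewhere. This is a bijection $V(H)\to V(G)$. Since $A$ is independent, no neighbour of any $b$ or $a_b$ has moved. The edges at $b$ are preserved because $\phi(a_b)\in C(b)$. The edges at $a_b$ are preserved because $v_b$ is adjacent to the images of all neighbours of $a_b$. So $G$ contains $H$, and Theorem 1 is proved. ∎
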